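\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Stable weak$^*$-fpp in $L$-embedded duals]
{Stable Weak$^*$ Fixed Point Property in $L$-embedded Duals and Polyhedrality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the stability constant of the $w^*$-fixed point property for every
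nonreflexive Banach space $X$ whose dual is $L$-embedded. It equals
$2/(1+\rho(X))$, where $\rho(X)$ is the norm of the canonical projection
$X^{***}\to X^*$ restricted to the singular part of $X^{***}$. In particular,
the property is stable if and only if $\rho(X)<1$. This extends the results of
Casini, Miglierina, Piasecki and Popescu on preduals of $\ell_1$. It covers
Lindenstrauss spaces of arbitrary density, and all nonreflexive $M$-embedded
spaces, for which the constant is $2$. The lower estimate comes from a theorem
valid for arbitrary Banach spaces: the $M(1,s)$-inequality implies that the
stability constant is at least $1+s$. No form of normal structure is assumed.
In the last section we relate these results to polyhedrality.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Throughout, $X$ is a real Banach space with closed unit ball $B_X$ and unit
sphere $S_X$. It is a \emph{Lindenstrauss space} if $X^*$ is isometric to some
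$L_1(\mu)$. A mapping is \emph{nonexpansive} if it is $1$-Lipschitz. The dual
$X^*$ has the \emph{$w^*$-fixed point property} ($w^*$-fpp) if every
nonexpansive self-mapping of a nonempty convex $\sigma(X^*,X)$-compact set has
a fixed point. With $d$ denoting the Banach--Mazur distance, put
\[
\gamma^*(X)=\sup\{\gamma\geq1:\ Y^*\text{ has the $w^*$-fpp whenever }
d(X,Y)<\gamma\}.
\]
As in \cite{CMPP1}, the $w^*$-fpp of $X^*$ is called \emph{stable} if
$\gamma^*(X)>1$.

The results of Soardi \cite{Soardi} and Lim \cite{Lim} give
$\gamma^*(c_0)=2$. For the other preduals of $\ell_1$ the relevant quantity is
\[
r^*(X)=\sup\{\|f\|:\ f\in(\ext B_{X^*})'\},
\]
where $(\ext B_{X^*})'$ is the set of $w^*$-limit points of the extreme points
of $B_{X^*}$. Casini, Miglierina, Piasecki and Popescu proved in
\cite[Theorem 3.4]{CMPP1} that, when $X^*=\ell_1$, stability is equivalent to
$r^*(X)<1$. In \cite{CMPP2} they obtained the exact value
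$\gamma^*(X)=2/(1+r^*(X))$ for these spaces. Their lower estimate rests on a
strong form of $w^*$-normal structure: the asymptotic radius of a
$w^*$-convergent sequence about its limit is at most $(1+r^*(X))/2$ times its
asymptotic diameter.

Our purpose is to remove the assumption $X^*=\ell_1$. Let
$\pi:X^{***}\to X^*$ be the canonical projection, given by restriction to $X$.
The space $X^*$ is \emph{$L$-embedded} if
\[
X^{***}=X^*\oplus_1\Sigma
\]
for some subspace $\Sigma$, the \emph{singular part}. All spaces $L_1(\mu)$
and all preduals of von Neumann algebras are $L$-embedded. So are the duals of
\emph{$M$-embedded} spaces, that is, of the spaces for which the decomposition
holds with $\Sigma=\ker\pi$; see \cite[Chapters III and IV]{HWW}. Put
\[
\rho(X)=\sup\{\|\pi\xi\|:\ \xi\in\Sigma,\ \|\xi\|\leq1\}.
\]
Our main result, Theorem \ref{thm:main}, states that
\begin{equation}\label{eq:formula}
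\gamma^*(X)=\frac{2}{1+\rho(X)}
\end{equation}
for every nonreflexive $X$ with $L$-embedded dual. In Section \ref{sec:poly}
we show that $\rho(X)=r^*(X)$ for Lindenstrauss spaces, so
\eqref{eq:formula} contains both theorems quoted above.

The lower estimate does not need $L$-embeddedness. Following Cabello and Nieto
\cite{CN}, we say that $X$ satisfies the \emph{$M(1,s)$-inequality} if
\begin{equation}\label{eq:M}
\|\pi z\|+s\|z-\pi z\|\leq\|z\|\qquad(z\in X^{***}).
\end{equation}
Let $s(X)$ be the supremum of all such $s\geq0$. Theorem \ref{thm:lower} gives
$\gamma^*(X)\geq1+s(X)$ for every Banach space $X$.

The method of \cite{Soardi,CMPP1} is not available here, because an
$L$-embedded dual may contain any reflexive space as an $\ell_1$-summand, and
hence may lack normal structure. The fixed point property of all reflexive
spaces was proved only recently, by OpenAI \cite{OpenAI}. An extension to
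weakly compact convex subsets of spaces with the Radon--Nikod\'ym property
appears in a note of Tanaka, quoted in \cite[Section 6]{Barroso}. For the
original norm, Jap\'on Pineda \cite{Japon} related the $w^*$-fpp in duals of
$M$-embedded spaces to the fixed point property for weakly compact sets, by
means of asymptotic centres. After a renorming, asymptotic centres need not be
weakly compact, and we proceed differently. In Section \ref{sec:crit} we adapt
the argument of \cite{OpenAI}, replacing weak compactness by a recurrence
property of a single point. In Section \ref{sec:lower} we construct such a
point; this is the main new step. Section \ref{sec:main} contains the
matching upper estimate.

We end with some notation and two standard facts. We regard $X^*$ as a
subspace of $X^{***}$. The symbol $w^*$ always refers to $\sigma(X^*,X)$, and
$\tau$ denotes $\sigma(X^{***},X^{**})$. For the first fact see
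\cite[Chapters 2 and 5]{Phelps} and \cite{DU}.

\begin{fact}\label{fact:asplund}
If every separable subspace of $X$ has a separable dual, then $X^*$ has the
Radon--Nikod\'ym property, and every nonempty bounded subset of $X^*$ has
nonempty relatively $w^*$-open subsets of arbitrarily small diameter. In a
space with the Radon--Nikod\'ym property every nonempty bounded set $W$ is
dentable: for each $\eps>0$, some $w\in W$ lies outside the closed convex hull
of $\{w'\in W:\|w'-w\|\geq\eps\}$.
\end{fact}

The second fact follows by separating a convex set from an open ball.

\begin{fact}\label{fact:mazur}
If $z\in X^{***}$ lies in the $\tau$-closure of a convex set $C\subset X^*$,
then $\dist(p,C)\leq\|z-p\|$ for every $p\in X^*$.
\end{fact}

\section{A fixed point criterion without compactness}\label{sec:crit}

In this section $K$ is a nonempty closed bounded convex subset of a Banach
space $(E,|\cdot|)$, and $T:K\to K$ is nonexpansive. For $A\subset K$ put
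\[
h(A)=\conv(A\cup T(A)),\qquad h^0(A)=A,\qquad h^{N+1}(A)=h(h^N(A)).
\]
The closure $H(x)$ of $\bigcup_Nh^N(\{x\})$ is the smallest closed convex
$T$-invariant set containing $x$. It is separable.

\begin{dfn}\label{def:rec}
A point $x\in K$ is \emph{strongly recurrent} if, for every sequence $(y_j)$
in $H(x)$ and every $\eps>0$, there is $N$ such that
\begin{equation}\label{eq:rec}
\dist\bigl(x,h^N(\{y_j:j\geq m\})\bigr)<\eps\qquad\text{for all }m.
\end{equation}
\end{dfn}

It is essential that $N$ does not depend on $m$.

We describe the sets $h^N(A)$ by \emph{words}. These are expressions in
variables $t_1,\dots,t_k$, and each word carries a probability vector of
\emph{weights} $(w_1,\dots,w_k)$. The words of depth $0$ are the variables;
the word $t_i$ has $w_i=1$. The words of depth at most $N+1$ are the finite
convex combinations of expressions $F$ and $T\circ F$, where $F$ has depth at
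most $N$. Here $T\circ F$ has the weights of $F$, and the weights of a convex
combination are the corresponding convex combination of the weights. Then
$h^N(A)$ is the set of values of words of depth at most $N$ at tuples from
$A$. By induction, a word $F$ of depth at most $N$ satisfies
\begin{equation}\label{eq:word}
|F(t)-F(t')|\leq\sum_iw_i|t_i-t_i'|,\qquad |F(y,\dots,y)-y|\leq N|Ty-y|.
\end{equation}
If a variable of weight $w$ in $F$ is replaced by a word in new variables, of
depth at most $N'$ and with weights $\lambda_j$, the result is a word of depth
at most $N+N'$ in which the new variables have weights $w\lambda_j$.

In the next proof, the weighted telescoping, the separating functionals and
the summable errors are ideas from \cite{OpenAI}. That paper takes weak
limits, which we do not have. We avoid them by letting the two points in a
difference quotient exchange roles at each step.

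\begin{thm}\label{thm:crit}
If $E$ has the Radon--Nikod\'ym property, then every strongly recurrent point
is a fixed point of $T$.
\end{thm}

\begin{proof}
Let $x$ be strongly recurrent and put $P=H(x)$.

\textbf{Step 1.} (\emph{A sparse approximate fixed point sequence.})
Consider the points of $P$ that can replace $x$ in \eqref{eq:rec}, with a
suitable $N$, for every sequence in $P$ and every $\eps>0$. They form a closed
convex invariant set containing $x$, so all points of $P$ have this property.
Taking constant sequences, we see that $P$ has no proper nonempty closed
convex invariant subset.

Choose $(y_j)$ in $P$ with $|Ty_j-y_j|\to0$ (see \cite{GK}). Since $P$ is
separable, we may assume that $\varphi(v)=\lim_j|y_j-v|$ exists for all
$v\in P$. The sublevel sets of $\varphi$ are closed, convex and invariant, so
$\varphi$ is constant. If $\varphi=0$, then $P=\{x\}$ and $Tx=x$. Otherwise we
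scale the norm so that $\varphi=1$, and we derive a contradiction.

The convergence $|y_j-v|\to1$ is uniform on compact subsets of $P$. Hence,
passing to a subsequence inductively, we may assume that for $j\geq2$
\begin{equation}\label{eq:sparse}
j|Ty_j-y_j|\leq2^{-j},\qquad \bigl||y_j-v|-1\bigr|\leq2^{-j}\quad(v\in C_j),
\end{equation}
where $C_j$ is the closure of $h^j(\{y_1,\dots,y_{j-1}\})$, a compact convex
set. By separation there is $f_j\in B_{E^*}$ with
\begin{equation}\label{eq:detect}
1-2^{-j}\leq f_j(y_j-v)\leq1+2^{-j}\qquad(v\in C_j).
\end{equation}
Put $\delta_g=16^{-g}$ for $g\geq1$, and choose integers $N(k,g)$ such that
\[
\dist\bigl(y_k,h^{N(k,g)}(\{y_j:j\geq m\})\bigr)<\delta_g
\qquad\text{for all }m.
\]

\textbf{Step 2.} (\emph{Difference quotients.})
Let $V_g$ be the set of all vectors
\[
\pm\frac{F(a,y_k)-F(a,y_l)}{w}.
\]
Here $F$ is a word with a distinguished variable of weight $w>0$, the other
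variables are filled by a possibly empty tuple $a$ of terms of $(y_j)$, and
\[
N(k,g)\,|Ty_l-y_l|\leq\delta_g.
\]
The set $V_1$ is nonempty, and all these vectors have norm at most $\diam P$
by \eqref{eq:word}. We claim that every $z\in V_g$ is within $3\delta_g$ of a
point of
\begin{equation}\label{eq:claim}
\conv\{z'\in V_{g+1}:\ |z'-z|\geq1/2\}.
\end{equation}

By symmetry, let $z=(F(a,y_k)-F(a,y_l))/w$. Let $F$ have depth at most $N$,
and put $N'=N(k,g)$. Take $m$ larger than $N+N'$, $k$, $l$ and all the indices
occurring in $a$. Take it also so large that $\eta=20\cdot2^{-m}/w$ satisfies
$\eta<1$ and $2\eta\diam P\leq\delta_g$, and that
\begin{equation}\label{eq:swap}
N(l,g+1)\,|Ty_j-y_j|\leq\delta_{g+1}\qquad(j\geq m).
\end{equation}
There is a word $G(t_m,\dots,t_M)$ of depth at most $N'$, with weights
$\lambda_m,\dots,\lambda_M$, such that $|G(y_m,\dots,y_M)-y_k|<\delta_g$.
By \eqref{eq:word} we also have $|G(y_l,\dots,y_l)-y_l|\leq\delta_g$. Put
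\[
u_j=F\bigl(a,G(y_m,\dots,y_j,y_l,\dots,y_l)\bigr)\qquad(m-1\leq j\leq M).
\]
Thus $u_M$ is within $w\delta_g$ of $F(a,y_k)$, and $u_{m-1}$ is within
$w\delta_g$ of $F(a,y_l)$. If $\lambda_j=0$, then $u_j=u_{j-1}$. For
$\lambda_j>0$ let $z_j=(u_j-u_{j-1})/(w\lambda_j)$. Telescoping gives
\begin{equation}\label{eq:tele}
\Bigl|z-\sum_{\lambda_j>0}\lambda_jz_j\Bigr|\leq2\delta_g.
\end{equation}
Moreover $z_j\in V_{g+1}$ by \eqref{eq:swap}: use the composite word with
distinguished variable $t_j$, the minus sign, and the pair $(l,j)$ in place of
$(k,l)$.

The points $u_{j-1}$, $F(a,y_k)$ and $F(a,y_l)$ lie in $C_j$. In the
expression for $u_j$, the entry $y_j$ has weight $w\lambda_j$ and all other
entries lie in $C_j$. Replacing every entry by $y_j$ and using
\eqref{eq:word} and \eqref{eq:sparse}, we get
\[
|u_j-y_j|\leq(1-w\lambda_j)(1+2^{-j})+(N+N')|Ty_j-y_j|
\leq1-w\lambda_j+2\cdot2^{-j}.
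\]
Hence, by \eqref{eq:detect},
\[
f_j(u_j-u_{j-1})\geq w\lambda_j-3\cdot2^{-j},\qquad
f_j(z)\leq\frac{2\cdot2^{-j}}{w}.
\]
It follows that $|z_j-z|\geq1-5\cdot2^{-j}/(w\lambda_j)$. This is at least
$1/2$ unless $\lambda_j<10\cdot2^{-j}/w$. The exceptional weights have sum at
most $\eta$. Deleting them and renormalizing changes the sum in
\eqref{eq:tele} by at most $2\eta\diam P\leq\delta_g$. This proves the claim.

\textbf{Step 3.} (\emph{A nondentable set.})
Put $\eps_g=\sum_{i<g}3\delta_i$ and $W=\bigcup_g(V_g+\eps_gB_E)$. This set is
nonempty and bounded. Let $z\in V_g$ and $|e|\leq\eps_g$. By
\eqref{eq:claim}, $z=\sum_i\mu_iz_i'+e'$, where the sum is a convex
combination, $z_i'\in V_{g+1}$, $|z_i'-z|\geq1/2$ and $|e'|\leq3\delta_g$. So
$z+e$ is a convex combination of the points $z_i'+e+e'\in W$, and each of them
is at distance at least $1/2-3/16$ from $z+e$. This contradicts
Fact \ref{fact:asplund}.
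\end{proof}

\section{A sufficient condition for stable $w^*$-fixed point property}
\label{sec:lower}

We now produce strongly recurrent points. Throughout this section $X$
satisfies \eqref{eq:M} with some $s>0$, and $|\cdot|$ is a norm on $X^*$, not
necessarily a dual norm, such that
\begin{equation}\label{eq:D}
|v|\leq\|v\|\leq D|v|\quad(v\in X^*),\qquad D<1+s.
\end{equation}
We fix a nonempty convex $w^*$-compact set $K\subset X^*$ and a
$|\cdot|$-nonexpansive mapping $T:K\to K$.

The first lemma is known (see \cite{CN}); we include its short proof.

\begin{lem}\label{lem:asplund}
Every separable subspace $X_0$ of $X$ has a separable dual.
\end{lem}

\begin{proof}
Let $(g_n)\subset S_{X_0^*}$ converge weak$^*$ to $g\in S_{X_0^*}$. Let
$f_n\in S_{X^*}$ extend $g_n$, and let $z$ be a $\tau$-cluster point of
$(f_n)$. Then $\pi z$ extends $g$, so $\|\pi z\|\geq1\geq\|z\|$, and
\eqref{eq:M} gives $z\in X^*$. Therefore $g$ is a weak cluster point of
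$(g_n)$. The sphere $S_{X_0^*}$ is weak$^*$ metrizable and weak$^*$ separable,
so it is weakly separable. By Mazur's theorem $X_0^*$ is separable.
\end{proof}

A decreasing family of closed convex invariant subsets of $K$ may have empty
intersection. We therefore work with ultrafilters. Let $\beta(K^n)$ be the
compact space of ultrafilters on the set $K^n$, with points identified with
principal ultrafilters. The clopen sets $[A]=\{\U:A\in\U\}$, $A\subset K^n$,
form a base of its topology. For $i\leq n$ and $v\in X^*$ write
\[
\langle\U\rangle_i=w^*\text{-}\lim_{a\to\U}a_i\in K,\qquad
\|\U_i-v\|=\lim_{a\to\U}\|a_i-v\|,\qquad
|\U_i-v|=\lim_{a\to\U}|a_i-v|.
\]
These depend continuously on $\U$, the first for the $w^*$-topology. The
mapping $T$ acts coordinatewise on $K^n$, and hence continuously on
$\beta(K^n)$.

We call $\W$ a \emph{$\lambda$-mixture} of $\U$ and $\V$ if
$\lambda A+(1-\lambda)B\in\W$ for all $A\in\U$ and $B\in\V$. We call $\V$ an
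\emph{average} of $\U$ if $\conv A\in\V$ for all $A\in\U$. For $u,v\in K$ we
have
\begin{equation}\label{eq:three}
\begin{aligned}
|(T\U)_i-Tu|&\leq|\U_i-u|,\\
|\W_i-\lambda u-(1-\lambda)v|&\leq\lambda|\U_i-u|+(1-\lambda)|\V_i-v|
&&\text{for a mixture }\W,\\
|\V_i-u|&\leq|\U_i-u|&&\text{for an average }\V.
\end{aligned}
\end{equation}
The last two inequalities also hold for $\|\cdot\|$.

\begin{dfn}
A nonempty set $S\subset\beta(K^n)$ is \emph{admissible} if:
\begin{enumerate}
\item[(a)] $T(S)\subset S$;
\item[(b)] any two members of $S$ have a $\lambda$-mixture in $S$, for every
$\lambda\in[0,1]$;
\item[(c)] for every $\U\in S$ and $i\leq n$ there is an average $\V\in S$ of
$\U$ such that, with $p=\langle\U\rangle_i$,
\[
\|p-v\|+s\|\V_i-p\|\leq\|\U_i-v\|\qquad(v\in X^*).
\]
\end{enumerate}
\end{dfn}

For example, $K^n$ is admissible, with $\V=\U$ in (c). The inequality
\eqref{eq:M} is exactly what is needed to keep (c) in the limit.

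\begin{lem}\label{lem:closure}
If $(S_\alpha)$ is a downward directed family of admissible subsets of
$\beta(K^n)$, then $S=\bigcap_\alpha\overline{S_\alpha}$ is admissible.
\end{lem}

\begin{proof}
The set $S$ is nonempty by compactness, and (a) holds by continuity. Let
$\U,\V\in S$, $A\in\U$ and $B\in\V$. Each $S_\alpha$ meets $[A]$ and $[B]$, so
it meets $[\lambda A+(1-\lambda)B]$. The closed sets
$\overline{S_\alpha}\cap[\lambda A+(1-\lambda)B]$ thus have the finite
intersection property, which gives (b).

For (c), fix $\U\in S$ and $i\leq n$, and put $p=\langle\U\rangle_i$. For each
pair $\nu=(\alpha,A)$ with $A\in\U$, choose $\U^\nu\in S_\alpha\cap[A]$. This
net converges to $\U$. Let $\V^\nu\in S_\alpha$ be the average of $\U^\nu$
given by (c), and put
\[
p_\nu=\langle\U^\nu\rangle_i,\qquad d_\nu=\|\V^\nu_i-p_\nu\|.
\]
Passing to a subnet, assume that $d_\nu\to d$ and that $p_\nu\to z\in X^{***}$
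for $\tau$. Then $\pi z=p$. By lower semicontinuity and \eqref{eq:M}, for
every $v\in X^*$,
\begin{equation}\label{eq:limit}
\|\U_i-v\|\geq\|z-v\|+sd\geq\|p-v\|+s\bigl(\|z-p\|+d\bigr).
\end{equation}

Now fix $\alpha$, $A\in\U$ and $\eps>0$. For all large $\nu$ we have
$\V^\nu\in S_\alpha\cap[\conv A]$ and $d_\nu<d+\eps$. By
Fact \ref{fact:mazur}, some convex combination of the corresponding points
$p_\nu$ is within $\|z-p\|+\eps$ of $p$. Mix the $\V^\nu$ with the same
coefficients, by repeated use of (b). We obtain $\W\in S_\alpha\cap[\conv A]$
with
\[
\|\W_i-p\|\leq\|z-p\|+d+2\eps.
\]
By compactness there is an average $\V\in S$ of $\U$ with
$\|\V_i-p\|\leq\|z-p\|+d$. Together with \eqref{eq:limit}, this proves (c).
\end{proof}

We call $M\subset\beta(K^n)$ \emph{minimal} if it is minimal among the closed
admissible sets. By Lemma \ref{lem:closure} and Zorn's lemma, the closure of
any admissible set contains a minimal set. By the same lemma, an admissible
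subset of a minimal set is dense in it. For $x\in K$ define
\[
\Delta(x)=\inf\bigl\{|\U_n-x|:\ n\geq1,\ M\subset\beta(K^n)\text{ minimal},\
\U\in M\bigr\}.
\]
This function is finite and $1$-Lipschitz for $|\cdot|$. Using \eqref{eq:D},
fix $\theta$ with
\[
\max\{0,D-s\}<\theta<1.
\]
The next lemma takes the place of the iteration step in \cite{Soardi}.

\begin{lem}\label{lem:step}
If $\Delta(x)<t$, then there is $x'\in K$ with $|x'-x|\leq Dt$ and
$\Delta(x')<\theta t$.
\end{lem}

\begin{proof}
Choose a minimal $M\subset\beta(K^n)$ for which the relatively open set
$O=\{\U\in M:|\U_n-x|<t\}$ is nonempty. Put
\[
R=\inf\{|\U_n-u|:\ \U\in M,\ u\in K\}.
\]
Then $R<t$ and $(D-s)R\leq\theta R<\theta t$. So there is $\eps>0$ with
\[
b:=D(R+\eps)-sR+\eps<\theta t.
\]
Let $(\U,u)\in\beta(K^{n+1})$ denote the image of $\U$ under
$a\mapsto(a,u)$, and let
\[
S=\{(\U,u):\ \U\in M,\ u\in K,\ |\U_n-u|\leq R+\eps\}.
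\]
This set is admissible. Indeed, it is nonempty, and (a) and (b) follow from
\eqref{eq:three}. For (c) with $i\leq n$ use $(\V,u)$, where $\V\in M$ is the
average provided by $M$. For $i=n+1$ use $(\U,u)$ itself.

Let $(\U,u)\in S$ and $p=\langle\U\rangle_n$. Since $p\in K$, the average
$\V\in M$ given by (c) satisfies $\|\V_n-p\|\geq|\V_n-p|\geq R$. Therefore
\begin{equation}\label{eq:gain}
\|\langle\U\rangle_n-u\|\leq\|\U_n-u\|-s\|\V_n-p\|\leq D(R+\eps)-sR.
\end{equation}

Apply Lemma \ref{lem:asplund} and Fact \ref{fact:asplund} to
$\{\langle\U\rangle_n:\U\in O\}$. We obtain a nonempty relatively open set
$O'\subset O$ such that $\{\langle\U\rangle_n:\U\in O'\}$ has
$\|\cdot\|$-diameter less than $\eps$. Pick $\U^0\in O'$ and put
$x'=\langle\U^0\rangle_n$. By $w^*$-lower semicontinuity of $\|\cdot\|$,
\[
|x'-x|\leq\|x'-x\|\leq\|\U^0_n-x\|\leq Dt.
\]

Let $M'\subset\overline S$ be minimal, and let $q:\beta(K^{n+1})\to\beta(K^n)$
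be induced by deleting the last coordinate. The map $q$ is continuous,
commutes with $T$, and preserves mixtures and averages. Hence $q(M')$ is a
closed admissible subset of $M$, and so $q(M')=M$. Choose $\W\in M'$ with
$q(\W)=\U^0$, and a net $(\U^\nu,u_\nu)$ in $S$ converging to $\W$.
Eventually $\U^\nu\in O'$, and then \eqref{eq:gain} gives $|u_\nu-x'|\leq b$.
Thus
\[
\Delta(x')\leq|\W_{n+1}-x'|=\lim_\nu|u_\nu-x'|\leq b<\theta t.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:rec}
If $\Delta(x)=0$, then $x$ is strongly recurrent.
\end{lem}

\begin{proof}
Let $(y_j)\subset H(x)$ and $\eps>0$. Distances are taken for $|\cdot|$.
Choose a minimal $M\subset\beta(K^n)$ for which
$O=\{\U\in M:|\U_n-x|<\eps\}$ is nonempty. By \eqref{eq:three}, the continuous
function $u\mapsto\inf_{\U\in M}|\U_n-u|$ is convex and does not increase
under $T$. It is therefore at most $\eps$ on $H(x)$, and there are $\U^j\in M$
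with $|\U^j_n-y_j|<2\eps$. Put
\begin{align*}
A_{N,m}&=\bigl\{a\in K^n:\ \dist\bigl(a_n,h^N(\{y_j:j\geq m\})\bigr)<2\eps\bigr\},\\
S&=\{\U\in M:\ \text{there is $N$ such that $A_{N,m}\in\U$ for all $m$}\}.
\end{align*}
Every cluster point of $(\U^j)$ belongs to $S$, with $N=0$. Both $T(A_{N,m})$
and $\conv A_{N,m}$ are contained in $A_{N+1,m}$. Hence $T(S)\subset S$, and
$S$ contains every mixture and every average of its members that lies in $M$.
So $S$ is admissible, and thus dense in $M$.

Take $\U\in S\cap O$ and a corresponding $N$. For each $m$, the set $A_{N,m}$
meets $\{a:|a_n-x|<\eps\}$, since both belong to $\U$. This gives
\eqref{eq:rec} with $3\eps$ in place of $\eps$.
\end{proof}

\begin{thm}\label{thm:lower}
Let $X$ satisfy the $M(1,s)$-inequality with $s>0$, and let $|\cdot|$ be a norm
on $X^*$ satisfying \eqref{eq:D}. Then every $|\cdot|$-nonexpansive
self-mapping of a nonempty convex $w^*$-compact subset of $X^*$ has a fixed
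point. Consequently, for every Banach space $X$,
\[
\gamma^*(X)\geq1+s(X).
\]
\end{thm}

\begin{proof}
Take $x_0\in K$ and $t>\Delta(x_0)$. Lemma \ref{lem:step} gives points
$x_k\in K$ with $\Delta(x_k)<\theta^kt$ and $|x_{k+1}-x_k|\leq D\theta^kt$.
They converge in norm to some $x\in K$ with $\Delta(x)=0$. By
Lemma \ref{lem:rec}, $x$ is strongly recurrent. By Lemma \ref{lem:asplund} and
Fact \ref{fact:asplund}, $(X^*,|\cdot|)$ has the Radon--Nikod\'ym property. So
$Tx=x$ by Theorem \ref{thm:crit}.

Now let $A:X\to Y$ be an isomorphism with $\|A\|\,\|A^{-1}\|<1+s$. Then $A^*$
is a weak$^*$ homeomorphism, and $|v|=\|(A^*)^{-1}v\|/\|A^{-1}\|$ satisfies
\eqref{eq:D}. Hence $Y^*$ has the $w^*$-fpp. This proves the last assertion,
which is trivial when $s(X)=0$.
\end{proof}

A reflexive space satisfies \eqref{eq:M} for every $s$, and in that case
Theorem \ref{thm:lower} reduces to the theorem of \cite{OpenAI}.

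\section{A characterization of stable $w^*$-fixed point property in
$L$-embedded duals}\label{sec:main}

We now show that Theorem \ref{thm:lower} is exact whenever $X^*$ is
$L$-embedded. We first estimate $s(X)$.

\begin{lem}\label{lem:split}
Let $0\leq r\leq1$. Suppose that every $z\in X^{***}$ can be written as
$z=v+z'$ with $v\in X^*$, $\|v\|+\|z'\|=\|z\|$ and $\|\pi z'\|\leq r\|z'\|$.
Then $s(X)\geq(1-r)/(1+r)$.
\end{lem}

\begin{proof}
We have $\|\pi z\|\leq\|v\|+r\|z'\|$ and
$\|z-\pi z\|=\|z'-\pi z'\|\leq(1+r)\|z'\|$. Multiply the second inequality by
$(1-r)/(1+r)$ and add.
\end{proof}

The next lemma contains the standard link between $\Sigma$ and
$\ell_1$-sequences (cf.\ \cite[Chapter IV]{HWW}).

\begin{lem}\label{lem:l1}
Let $X^*$ be $L$-embedded.
\begin{enumerate}
\item[(a)] Let $(f_\nu)$ be a bounded net in $X^*$ that $\tau$-converges to
$\xi\in\Sigma\setminus\{0\}$. Let $e\in X^*$ and $0<\eps<1$. Then one can
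choose $\nu_1,\nu_2,\dots$ successively, each arbitrarily late, so that for
all summable $(a_n)_{n\geq0}$
\[
\Bigl\|a_0e+\sum_{n\geq1}a_nf_{\nu_n}\Bigr\|\geq
(1-\eps)\Bigl(|a_0|\,\|e\|+\|\xi\|\sum_{n\geq1}|a_n|\Bigr).
\]
\item[(b)] Let $0\leq\eps<1$, and let $A\subset B_{X^*}$ satisfy
$\|\sum_fa_ff\|\geq(1-\eps)\sum_f|a_f|$ for all finite linear combinations of
distinct elements of $A$. Let $p\in X^*$ and $\xi\in\Sigma$. If $p+\xi$ lies in
the $\tau$-closure of every cofinite subset of $A$, then $\|\xi\|\geq1-\eps$
and $\|p\|\leq\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $v\in X^*$ and $a\in\mathbb R$, lower semicontinuity gives
\[
\liminf_\nu\|v+af_\nu\|\geq\|v+a\xi\|=\|v\|+|a|\,\|\xi\|.
\]
Let $F\subset X^*$ be a finite-dimensional subspace and let $\eta>0$. By
compactness of the unit sphere of $F\oplus_1\mathbb R\xi$, for all large $\nu$
we have
\[
\|v+af_\nu\|\geq(1-\eta)(\|v\|+|a|\,\|\xi\|)\qquad(v\in F,\ a\in\mathbb R).
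\]
Apply this to $F=\operatorname{span}\{e,f_{\nu_1},\dots,f_{\nu_{n-1}}\}$ and
$\eta_n\in(0,1)$, where $\prod_n(1-\eta_n)\geq1-\eps$.

(b) Let $\eta>0$. By Fact \ref{fact:mazur} there are two convex combinations
of disjoint finite subsets of $A$, each within $\|\xi\|+\eta$ of $p$. Their
distance is at least $2(1-\eps)$. Hence $\|\xi\|\geq1-\eps$, and the bound on
$p$ follows from $\|p\|+\|\xi\|\leq1$.
\end{proof}

\begin{lem}\label{lem:containsl1}
If a Banach space $X$ contains a copy of $\ell_1$, then $\gamma^*(X)=1$.
\end{lem}

\begin{proof}
Let $\eps>0$. By James's distortion theorem \cite{James} there is an operator
$J:\ell_1\to X$ with $\|a\|_1\leq\|Ja\|\leq(1+\eps)\|a\|_1$. Let $Y$ be $X$
with the norm $\inf_a(\|x-Ja\|+\|a\|_1)$. Then $d(X,Y)\leq1+\eps$, and $J$
embeds $\ell_1$ isometrically into $Y$.

Let $Q:\ell_1\to L_\infty[0,1]$ map the unit vector basis onto a dense subset
of $B_{C[0,1]}$. Since $L_\infty[0,1]$ is $1$-injective, $QJ^{-1}$ extends to
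a norm-one operator on $Y$. Its adjoint embeds $L_1[0,1]$ isometrically into
$Y^*$. By Alspach's example \cite{Alspach}, $Y^*$ contains a weakly compact
convex set with a fixed point free isometry. This set is weak$^*$ compact, so
$Y^*$ fails the $w^*$-fpp.
\end{proof}

For the remaining spaces we use a result of Bourgain.

\begin{fact}[\cite{Bourgain}; see also \cite{Pfitzner}]\label{fact:bourgain}
If $X$ contains no copy of $\ell_1$, then every bounded sequence in $X^*$ has
a $w^*$-convergent convex block sequence, that is, a $w^*$-convergent sequence
of convex combinations taken over successive finite sets of indices.
\end{fact}

\begin{thm}\label{thm:main}
Let $X$ be a nonreflexive Banach space whose dual is $L$-embedded. Then the
following are equivalent.
\begin{enumerate}
\item[(i)] $X^*$ has the stable $w^*$-fpp;
\item[(ii)] $\rho(X)<1$;
\item[(iii)] $X$ satisfies the $M(1,s)$-inequality for some $s>0$.
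\end{enumerate}
More precisely,
\[
\gamma^*(X)=1+s(X)=\frac{2}{1+\rho(X)}.
\]
\end{thm}

\begin{proof}
Write $\rho=\rho(X)$. By Lemma \ref{lem:split} and Theorem \ref{thm:lower},
\[
\frac2{1+\rho}\leq1+s(X)\leq\gamma^*(X).
\]
It remains to show that $\gamma^*(X)\leq2/(1+\rho)$. By
Lemma \ref{lem:containsl1} we may assume that $X$ contains no copy of
$\ell_1$. As in \cite{Lim,CMPP1,CMPP2}, we make a shift on a simplex
nonexpansive. Fix $0<\eps<1/3$.

\textbf{Step 1.} (\emph{The simplex.})
Since $\Sigma\neq\{0\}$, there are $\xi\in\Sigma$ and $x\in S_X$ with
$\|\xi\|=1$ and $\xi(x)>\rho-\eps$. By Goldstine's theorem and
Lemma \ref{lem:l1}(a), there is a sequence $(g_n)_{n\geq1}$ in $B_{X^*}$ with
\[
g_n(x)>\rho-\eps,\qquad
\Bigl\|\sum_na_ng_n\Bigr\|\geq(1-\eps)\sum_n|a_n|.
\]
These properties pass to convex block sequences. By Fact \ref{fact:bourgain}
we may therefore assume that $(g_n)$ is $w^*$-convergent to some
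$g_0\in B_{X^*}$. Note that $\|g_0\|\geq\rho-\eps$.

Let $p+\xi'$, with $p\in X^*$ and $\xi'\in\Sigma$, be a $\tau$-cluster point
of $(g_n)$. By Lemma \ref{lem:l1}(b), $\|\xi'\|\geq1-\eps$ and
$\|p\|\leq\eps$. Thus $\|g_0-p\|\geq\rho-2\eps$. Apply Lemma \ref{lem:l1}(a)
with $e=g_0-p$ to a subnet of $(g_n-p)$ converging to $\xi'$. After passing to
a subsequence we have
\[
\Bigl\|\sum_{n\geq0}a_n(g_n-p)\Bigr\|\geq
(1-\eps)\Bigl((\rho-2\eps)|a_0|+(1-\eps)\sum_{n\geq1}|a_n|\Bigr)
\]
for all summable $a=(a_n)_{n\geq0}$. If $\sum_{n\geq0}a_n=0$, then $p$ cancels
and $|a_0|\leq\|a\|_1/2$. Since $\rho-2\eps\leq1-\eps$, for such $a$ we get
\begin{equation}\label{eq:simplex}
b\|a\|_1\leq\Bigl\|\sum_{n\geq0}a_ng_n\Bigr\|\leq\|a\|_1,\qquad
b=\frac{(1-\eps)(1+\rho-3\eps)}2.
\end{equation}
Put
\[
K=\Bigl\{\sum_{n\geq0}t_ng_n:\ t_n\geq0,\ \sum_{n\geq0}t_n=1\Bigr\}.
\]
This is the set of barycentres of the probability measures on the
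$w^*$-compact set $\{g_n:n\geq0\}$, so it is convex and $w^*$-compact. By
\eqref{eq:simplex}, the coefficients of a point of $K$ are unique.

\textbf{Step 2.} (\emph{The new norm.})
Let $F$ be the subspace of all vectors $\sum_{n\geq0}a_ng_n$ with $a$ summable
and $\sum_{n\geq0}a_n=0$. The set $L=\frac12(K-K)$ consists of those for which
$\|a\|_1\leq1$. The set
\[
B=\conv(bB_{X^*}\cup L)
\]
is convex, symmetric and $w^*$-compact, and $bB_{X^*}\subset B\subset B_{X^*}$.
So $B=B_{Y^*}$ for a renorming $Y$ of $X$ with $d(X,Y)\leq1/b$. We have
$L\subset F$, and $bB_{X^*}\cap F\subset L$ by \eqref{eq:simplex}. Hence
$B\cap F=L$, which means that
\[
\Bigl\|\sum_{n\geq0}a_ng_n\Bigr\|_{Y^*}=\|a\|_1
\qquad\text{whenever }\sum_{n\geq0}a_n=0.
\]

\textbf{Step 3.} (\emph{The shift.})
By Step 2, the mapping $\sum_{n\geq0}t_ng_n\mapsto\sum_{n\geq0}t_ng_{n+1}$ is
an isometry of $K$ into itself for the norm of $Y^*$. A fixed point would have
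$t_0=0$ and $t_{n+1}=t_n$ for all $n$, which is impossible. Thus
$\gamma^*(X)\leq1/b$. Letting $\eps\to0$ completes the proof.
\end{proof}

\section{Polyhedrality and Lindenstrauss spaces}\label{sec:poly}

The condition $r^*(X)<1$ is the strong form of polyhedrality introduced by
Fonf and Vesel\'y \cite{FV}, called (pol-ii) in \cite{CMPP1}. We now compare
$r^*(X)$ with the constants $s(X)$ and $\rho(X)$.

\begin{prop}\label{prop:poly}
Let $X$ be an infinite-dimensional Banach space and let $r=r^*(X)$.
\begin{enumerate}
\item[(a)] $s(X)\geq(1-r)/(1+r)$.
\item[(b)] If $X^*$ is $L$-embedded, then $\rho(X)\leq r$.
\item[(c)] If $X$ is a Lindenstrauss space, then $\rho(X)=r$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Omega$ be the $w^*$-closure of $\ext B_{X^*}$, let
$\Omega'=(\ext B_{X^*})'$, and let $\Gamma=\Omega\setminus\Omega'$. The points
of $\Gamma$ are extreme points and are isolated in $\Omega$. Hence
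$C(\Omega)^*=\ell_1(\Gamma)\oplus_1C(\Omega')^*$, and
\[
C(\Omega)^{***}=\ell_1(\Gamma)\oplus_1c_0(\Gamma)^\perp\oplus_1C(\Omega')^{***}.
\]
Let $J:X\to C(\Omega)$ be the natural isometric embedding. By the Hahn--Banach
theorem, any $z\in X^{***}$ equals $J^{***}(a+\zeta+\mu)$, where $a,\zeta,\mu$
lie in the three summands and $\|a\|+\|\zeta\|+\|\mu\|=\|z\|$. Put $v=J^*a$
and $z'=J^{***}(\zeta+\mu)$. The triangle inequality forces $\|v\|=\|a\|$ and
$\|z'\|=\|\zeta\|+\|\mu\|$.

Let $x\in B_X$. Then $|Jx|\leq r$ on $\Omega'$. By compactness, for each
$r'>r$ we have $|Jx|\leq r'$ at all but finitely many points of $\Gamma$.
Therefore $|z'(x)|\leq r(\|\zeta\|+\|\mu\|)$, and so
$\|\pi z'\|\leq r\|z'\|$. Now (a) follows from Lemma \ref{lem:split}.

If $z\in\Sigma$, then $\|z\|=\|v\|+\|z-v\|=\|z\|+2\|v\|$. So $v=0$ and $z=z'$,
which proves (b).

For (c), recall that two extreme points of the ball of $L_1(\mu)$ are equal,
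opposite or disjointly supported. Write $\ext B_{X^*}$ as a disjoint union
$A\cup(-A)$. Then $A$ satisfies the estimate in Lemma \ref{lem:l1}(b) with
$\eps=0$. Let $f\in\Omega'$. Changing sign if necessary, $f$ is the
$w^*$-limit of a net in $A\setminus\{f\}$, and this net eventually leaves every
finite set. By Lemma \ref{lem:l1}(b), a $\tau$-cluster point $\xi$ of the net
belongs to $\Sigma$. Since $f=\pi\xi$ and $\|\xi\|\leq1$, we get
$\|f\|\leq\rho(X)$.
\end{proof}

Combining this with Theorems \ref{thm:lower} and \ref{thm:main}, we obtain the
results of \cite{CMPP1,CMPP2} without separability. One of the two
implications holds in every Banach space.

\begin{thm}
Every infinite-dimensional Banach space $X$ satisfies
$\gamma^*(X)\geq2/(1+r^*(X))$. If $X$ is a Lindenstrauss space, of any density,
then equality holds, and the following are equivalent.
\begin{enumerate}
\item[(i)] $X^*$ has the stable $w^*$-fpp;
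\item[(ii)] $(\ext B_{X^*})'\subset rB_{X^*}$ for some $0\leq r<1$.
\end{enumerate}
\end{thm}

The first two examples below show that Theorem \ref{thm:main} reaches well
beyond polyhedral spaces. The third shows where it stops.

\begin{exa}
If $X$ is nonreflexive and $M$-embedded, then $\rho(X)=0$, and so
$\gamma^*(X)=2$. This applies to $C(\mathbb T)/A$, where $A$ is the disc
algebra, whose dual is the Hardy space $H^1_0$ (both viewed as real spaces).
It also applies to the spaces $K(\ell_p,\ell_q)$ of compact operators for
$1<p\leq q<\infty$, and to infinite $c_0$-sums of nonzero reflexive spaces;
see \cite[Section III.1]{HWW}.
\end{exa}

\begin{exa}
For $\alpha\in B_{\ell_1}$, let $W_\alpha$ be the predual of $\ell_1$ for which
the standard basis is $w^*$-convergent to $\alpha$ (see
\cite[Section 4]{CMPP1}). Let $E$ be any reflexive space and put
$X=W_\alpha\oplus_\infty E^*$. Then $X^*=\ell_1\oplus_1E$ is $L$-embedded, with
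the same singular part as $\ell_1$. Hence
\[
\gamma^*(X)=\frac2{1+\|\alpha\|_1}.
\]
If $E$ is $\ell_2$ with the norm $\max\{\|x\|_2,\sqrt2\|x\|_\infty\}$, its unit
vectors are weakly null and $\|e_n\|=\|e_n-e_m\|$ for $n\neq m$. So the
inequality between asymptotic radius and diameter used in \cite{CMPP1} fails
in $X^*$ for every $r<1$.
\end{exa}

\begin{exa}
The equality $\gamma^*(X)=1+s(X)$ does not hold for all Banach spaces. Let
$X=c_0\oplus_2\mathbb R$. Testing \eqref{eq:M} on $(t\xi,1)$, with
$\xi\in c_0^\perp$ of norm one and $t\to0^+$, gives $s(X)=0$. On the other
hand $d(X,c_0)\leq\sqrt2$, so $\gamma^*(X)\geq\sqrt2$. We do not know a formula
for $\gamma^*(X)$ when $X^*$ is not $L$-embedded.
\end{exa}

\end{document}
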